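\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{T}{Theorem}[section]
\newtheorem{Prop}[T]{Proposition}
\newtheorem{Le}[T]{Lemma}
\newtheorem{Co}[T]{Corollary}
\theoremstyle{definition}
\newtheorem{D}[T]{Definition}
\newtheorem{C}[T]{Assumption}
\newtheorem{Rem}[T]{Remark}
\newtheorem{Ex}[T]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Overdamped limit of generalized stochastic Hamiltonian systems:
locally integrable forces and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

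\begin{abstract}
We prove the overdamped limit for generalized stochastic Hamiltonian systems (gsHs) whose Gibbs factors $e^{-\Phi_1}$, $e^{-\Phi_2}$ are merely in $W^{1,1}_{\loc}$. Apart from integrability of $e^{-\Phi_2}$ and a growth bound on $e^{-\Phi_1}$, nothing else is assumed of the potentials. The limit is the distorted Brownian motion of the maximal Dirichlet form, which can differ from the form generated by test functions. If $e^{-\Phi_1}$ has finite Fisher information, a corrected position process converges in total variation on path space. For the Langevin dynamics with $e^{-\Phi_1/2}\in H^2$, which covers confined Lennard--Jones systems, the Prokhorov distance to the limit has exact order $\eps\sqrt{\log(1/\eps)}$. Finite Fisher information alone gives no polynomial rate.
\end{abstract}

\section{Introduction}

Consider particles with potential energy $\Phi_1$ and kinetic energy $\Phi_2$ in a heat bath. If the friction is $1/\eps$ and time is accelerated by the same factor, they follow the \emph{generalized stochastic Hamiltonian system}
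\begin{subequations}\label{gshs}
\begin{align}
dX_t&=\frac1\eps\nabla\Phi_2(V_t)\,dt,\\
dV_t&=-\frac1\eps\nabla\Phi_1(X_t)\,dt-\frac1{\eps^2}\nabla\Phi_2(V_t)\,dt+\frac{\sqrt2}{\eps}\,dB_t
\end{align}
\end{subequations}
in $\R^{2d}$. Quadratic $\Phi_2$ gives the Langevin equation. As $\eps\to0$, the positions are expected to approach a solution of
\begin{equation}\label{od}
dX_t=-\nabla\Phi_1(X_t)\,dt+\sqrt2\,dB_t .
\end{equation}
Grothaus and Nonnenmacher \cite[Theorem 7.1]{GN} proved this \emph{overdamped limit} in law for a class of singular potentials. They assume that both potentials are bounded from below, that $e^{-\Phi_1}$ is continuous, and that both operators $\Delta-\nabla\Phi_i\cdot\nabla$ are essentially self-adjoint. The Gibbs measure has to be finite, with fourth moments of $x$, $v$, $\nabla\Phi_1$ and $\nabla\Phi_2$. Moreover $\Phi_2$ has to be finite and even, with a bound on $\Delta\Phi_2$. We ask how much of this is needed, and how fast the convergence is.

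Write $\rho=e^{-\Phi_1}$ and $\kappa=e^{-\Phi_2}$. The generator of \eqref{gshs},
\[
L^\eps f=\eps^{-2}(\Delta_vf-\nabla\Phi_2\cdot\nabla_vf)+\eps^{-1}(\nabla\Phi_2\cdot\nabla_xf-\nabla\Phi_1\cdot\nabla_vf),
\]
maps test functions to functions integrable for the Gibbs measure as soon as $\rho,\kappa\in W^{1,1}_{\loc}(\R^d)$. Our main result is that the overdamped limit holds at this level of regularity. Two difficulties arise. No uniqueness theorem for \eqref{gshs} is available, so we work with \emph{equilibrium solutions}, whose time reversal solves the adjoint equation, and prove convergence for all of them. Also, $\Delta-\nabla\Phi_1\cdot\nabla$ can have several Markovian extensions, so the proof has to show which one is selected.

The paper is organized as follows. Section \ref{s2} introduces equilibrium solutions and writes their position as the sum of a forward and a backward Brownian motion. Section \ref{s3} treats existence and uniqueness. The limit operator is defined in Section \ref{s4}. Section \ref{s5} proves an asymptotic It\^o formula and deduces convergence in law. Section \ref{s6} contains the total variation estimates. The final theorems and two counterexamples are in Section \ref{s7}. The principal results are these.
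\begin{itemize}
\item Let $\rho,\kappa\in W^{1,1}_{\loc}$, $\int\kappa\,dv=1$ and $\int e^{-a|x|^2}\rho\,dx<\infty$ for all $a>0$. Then equilibrium solutions exist, and the positions converge in law to the diffusion of the maximal Dirichlet form, see Theorems \ref{exist} and \ref{main}. If $\kappa$ is bounded with finite Fisher information, only the truncations $\rho\vee\delta$ need to be in $W^{1,1}_{\loc}$.
\item If $\sqrt\rho\in H^1$, then $X+\eps V$ converges in total variation on path space. Under $\sqrt\rho\in H^2$, a fourth moment of $\kappa$ and regular initial data, the error is $O(\eps)$, see Theorem \ref{tv}.
\item For the Langevin equation with $\sqrt\rho\in H^2$, the Prokhorov distance between the law of $X$ and its limit lies between $\frac18\eps\sqrt{\log(1/\eps)}$ and $4\eps\sqrt{\log(1/\eps)}$ for small $\eps$, see Theorem \ref{rate}.
\item The maximal form cannot be replaced by the closure of test functions, and the rate fails if only $\sqrt\rho\in H^1$, see Examples \ref{bessel} and \ref{slow}.
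\end{itemize}

For Lipschitz forces the limit is classical \cite{Ne}. Continuous forces on the torus are treated in \cite{RXZ}, and H\"older forces in \cite{XY}. Duong, Nguyen and Tao \cite{DNT} prove convergence in probability, without a rate, for pair potentials which are smooth away from collisions. Blassel \cite{Bl} obtains a rate at fixed times for general kinetic energies, assuming smooth potentials with globally Lipschitz gradients. Chen, Grothaus and Pfohl \cite{CGP} prove weak well-posedness of gsHs for potentials which are locally Lipschitz where they are finite. To our knowledge, neither the limit for forces which are not square integrable nor the optimal path space rate for singular potentials was known. Our theorem contains that of \cite{GN}, see Remark \ref{compare}. Unlike \cite{RXZ,DNT} we need absolutely continuous initial distributions, and unlike \cite{Bl,DNT} we keep the friction constant.

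Several tools come from earlier work. The forward--backward decomposition is due to Lyons and Zheng \cite{LZ} and is used for tightness in \cite{GN}. Lemma \ref{tight} follows Takeda's argument \cite{Ta}, and Lemma \ref{kv} is an estimate of Kipnis--Varadhan type \cite{KV}. Building time reversal into the notion of solution comes from the theory of energy solutions \cite{GJ,GP}. The variable $x+\eps v$ is used in \cite{DLPS,GN,CT}, among others.

\section{Equilibrium solutions and their decomposition}\label{s2}

Let $\Phi_1,\Phi_2:\R^d\to\R\cup\{\infty\}$ be Borel functions. Put $\mu_1=\rho\,dx$, $\mu_2=\kappa\,dv$ and $\mu=\mu_1\otimes\mu_2$. We write $D_R$ for the closed ball of radius $R$, and $m_\eta\ge0$ for an even mollifier supported in $D_\eta$. We fix $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$ and $\chi=1$ on $D_1$, and put $\chi_n=\chi(\cdot/n)$. The following is assumed throughout.

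\begin{C}\label{standing}\mbox{}
\begin{itemize}
\item[$(\Phi_11)$] $\mu_1\ne0$, and $\rho\vee\delta\in W^{1,1}_{\loc}(\R^d)$ for every $\delta>0$.
\item[$(\Phi_12)$] $\int e^{-a|x|^2}d\mu_1<\infty$ for every $a>0$.
\item[$(\Phi_21)$] $\kappa\in W^{1,1}_{\loc}(\R^d)$ and $\mu_2(\R^d)=1$.
\end{itemize}
\end{C}

\begin{Rem}
We set $\nabla\rho=\nabla(\rho\vee\delta)$ on $\{\rho>\delta\}$, $\nabla\Phi_1=-\nabla\rho/\rho$ and $\nabla\Phi_2=-\nabla\kappa/\kappa$. These gradients are set to zero where the respective density vanishes. The regularity in $(\Phi_11)$ holds if $\rho\in W^{1,1}_{\loc}$. It also holds if $\rho$ is continuous and $\Phi_1\in W^{1,1}_{\loc}(\{\Phi_1<\infty\})$, with no condition near the singular set. Condition $(\Phi_12)$ holds if $\mu_1$ is finite or $\Phi_1$ is bounded from below.
\end{Rem}

Let $Z=(X,V)$ be the coordinate process on $C([0,\infty),\R^{2d})$, and let $\mathcal F_t=\sigma(Z_s:s\le t)$ and $\hat{\mathcal F}_t=\sigma(Z_s:s\ge t)$. Define $B$ and $\hat B$ by
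\begin{equation}\label{BB}
\begin{aligned}
\sqrt2B_t&=X_t-X_0+\eps(V_t-V_0)+\int_0^t\nabla\Phi_1(X_s)\,ds,\\
\sqrt2\hat B_t&=X_t-X_0-\eps(V_t-V_0)-\int_0^t\nabla\Phi_1(X_s)\,ds .
\end{aligned}
\end{equation}

\begin{D}\label{defsol}
A measure $\PP$ on $C([0,\infty),\R^{2d})$ is an \emph{equilibrium solution} of \eqref{gshs} if the following hold.
\begin{itemize}
\item[(S1)] $\PP(Z_t\in\cdot)=\mu$ for every $t\ge0$.
\item[(S2)] $\PP$-a.e., for every $t$, we have $X_t=X_0+\eps^{-1}\int_0^t\nabla\Phi_2(V_s)\,ds$ and
\[
\int_0^t(1+|\nabla\Phi_1(X_s)|)(1+|\nabla\Phi_2(V_s)|)\,ds<\infty .
\]
\item[(S3)] For $s<t$, the conditional law of $B_t-B_s$ given $\mathcal F_s$ and that of $\hat B_t-\hat B_s$ given $\hat{\mathcal F}_t$ both equal $N(0,(t-s)I)$.
\end{itemize}
For $0\le h\in L^1(\mu)$ we put $\PP_h=h(Z_0)\PP$.
\end{D}

If $h$ is a probability density, then $\PP_h$ is a weak solution of \eqref{gshs} with initial distribution $h\mu$. The condition on $\hat B$ says that the reversed process solves \eqref{gshs} with the sign of the two Hamiltonian terms changed.

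The measure $\PP$ may be infinite. For strictly positive probability densities $h$, all the measures $h(Z_t)\PP$ are equivalent to $\PP$, and ``in probability'' refers to any of them. It\^o calculus applies forward in time under $h(Z_0)\PP$ and backward in time under $h(Z_T)\PP$. We write $\int K\,\hat d\hat B$ for the backward It\^o integral. The It\^o isometry and Doob's inequality hold under $\PP$ by monotone convergence. By (S1),
\begin{equation}\label{occ}
\E\Big[\int_0^t|k(Z_s)|\,ds\,;\ \sup_{s\le t}|Z_s|\le R\Big]\le t\int_{D_R}|k|\,d\mu .
\end{equation}
Thus convergence in $L^1_{\loc}(\mu)$ implies convergence in probability of the time integrals. Also, the integrability in (S2) is automatic if $\rho\in W^{1,1}_{\loc}$.

Adding the two lines of \eqref{BB} removes the force:
\begin{equation}\label{LZ}
X_t-X_0=\tfrac1{\sqrt2}(B_t+\hat B_t).
\end{equation}

\begin{Le}\label{tight}
Consider a family of equilibrium solutions, possibly with different $\eps$ and different potentials. Suppose that $\mu_1(D_r)\le m(r)$ throughout the family, where $m(r)=O(e^{ar^2})$ for every $a>0$. Let $R>0$.
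\begin{itemize}
\item[(i)] For all $s,t\ge0$, $\PP(|X_s|\le R,\ |X_t|>N)\to0$ uniformly as $N\to\infty$.
\item[(ii)] The laws of $X$ under the measures $1_{\{|X_0|\le R\}}\PP$ are tight.
\end{itemize}
\end{Le}
\begin{proof}
(i) Let $s\neq t$ and $k>R$. On $\{|X_s|\le R,\ k\le|X_t|<k+1\}$, one of $|B_t-B_s|$ and $|\hat B_t-\hat B_s|$ is at least $(k-R)/\sqrt2$, by \eqref{LZ}. Condition on the earlier time for $B$ and on the later time for $\hat B$. The event then has measure at most $2m(k+1)$ times the $N(0,|t-s|I)$-measure of $\{|y|\ge(k-R)/\sqrt2\}$. This is summable in $k$.

(ii) Fix $T$. By (i) we may restrict further to $\{|X_T|\le N\}$. On this event the laws of $B$ and $\hat B$ on $[0,T]$ are bounded by $m(R)$ and $m(N)$ times Wiener measure, respectively. Now use \eqref{LZ}.
\end{proof}

For functions of the velocity we write $\partial_i^*\varphi=\varphi\,\partial_i\Phi_2-\partial_i\varphi$.

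\begin{Le}\label{kv}
For $a\in L^2(\mu_1)$, $\varphi\in C_b^2(\R^d)$ and $1\le i\le d$,
\[
\Big\lVert\int_0^ta(X_s)\,\partial_i^*\varphi(V_s)\,ds\Big\rVert_{L^2(\PP)}\le\eps\sqrt{2t}\,\norm a_{L^2(\mu_1)}\norm\varphi_{L^2(\mu_2)} .
\]
In particular, $\norm{\int_0^ta(X_s)\,dX^i_s}_{L^2(\PP)}\le\sqrt{2t}\,\norm a_{L^2(\mu_1)}$.
\end{Le}
\begin{proof}
By \eqref{occ} and Fatou's lemma we may assume $a\in C_c^\infty$. Then $K=a(X)\varphi(V)$ is a continuous semimartingale with $d[K,B^i]=\sqrt2\eps^{-1}a(X)\partial_i\varphi(V)\,ds$. Along any partition of $[0,t]$,
\[
\sum K_{s_k}\Delta B^i+\sum K_{s_{k+1}}\Delta\hat B^i=\sqrt2\sum K_{s_{k+1}}\Delta X^i-\sum\Delta K\,\Delta B^i
\]
by \eqref{LZ}. Refining the partition gives
\[
\int_0^tK\,dB^i+\int_0^tK\,\hat d\hat B^i=\frac{\sqrt2}\eps\int_0^ta(X_s)\,\partial_i^*\varphi(V_s)\,ds .
\]
Each integral on the left has norm $\sqrt t\,\norm a_{L^2(\mu_1)}\norm\varphi_{L^2(\mu_2)}$. The last assertion is the case $\varphi=1$.
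\end{proof}

\begin{Le}\label{chain}
Let $g\in W^{1,1}_{\loc}(\R^d)$ be bounded and vanish on $\{\rho>M\}$ for some $M\ge1$. Then, for each $t$, $\PP$-a.e.
\begin{equation}\label{cr}
g(X_t)-g(X_0)=\int_0^t\nabla g(X_s)\cdot dX_s .
\end{equation}
\end{Le}
\begin{proof}
Paths are locally bounded, so we may assume that $g$ has compact support. Since $\nabla g=0$ a.e.\ on $\{\rho>M\}$, we have $\nabla g\in L^1(\mu_1)$. By \eqref{occ} it suffices to approximate $(g,\nabla g)$ in $L^1(\mu_1)$ by test functions and their gradients. By Mazur's lemma, weak convergence is enough.

Let $r_\eta=(\rho\vee1)*m_\eta$. Choose a smooth $\zeta$ which equals $1$ on $(-\infty,M+1]$ and $0$ on $[M+2,\infty)$. Since $\rho\vee1\in W^{1,1}_{\loc}$, we have $\zeta(r_\eta)g\to g$ in $W^{1,1}(\R^d)$. Put $g_\eta=(\zeta(r_\eta)g)*m_\eta$. These functions are uniformly bounded, have a common compact support and converge to $g$ in measure. Hence they converge in $L^1(\mu_1)$. For a bounded vector field $J$,
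\[
\int\nabla g_\eta\cdot J\,d\mu_1=\int\nabla(\zeta(r_\eta)g)\cdot\big((J\rho)*m_\eta\big)\,dx .
\]
The second factor converges a.e.\ to $J\rho$. Where the first factor is nonzero, the second is bounded by $\norm J_\infty r_\eta\le(M+2)\norm J_\infty$. So the integral converges to $\int\nabla g\cdot J\,d\mu_1$.
\end{proof}

\section{Existence and uniqueness of equilibrium solutions}\label{s3}

For existence we need one of the following two conditions.

\begin{C}\mbox{}
\begin{itemize}
\item[$(\Phi_13)$] $\rho\in W^{1,1}_{\loc}(\R^d)$.
\item[$(\Phi_22)$] $\Phi_2$ is bounded from below and $\sqrt\kappa\in H^1(\R^d)$.
\end{itemize}
\end{C}

\begin{T}\label{exist}
If $(\Phi_13)$ or $(\Phi_22)$ holds, then an equilibrium solution exists for every $\eps>0$.
\end{T}
\begin{proof}
\textbf{1. Smooth potentials.} Let $\gamma$ be the standard Gaussian density and $r_n=(\rho-1/n)^+$. Put
\[
\rho_n=(\chi_nr_n)*m_{\eta_n}+\gamma/n,\qquad\kappa_n=c_n\big((\chi_n^2\kappa)*m_{\eta_n}+\gamma/n\big),
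\]
where $c_n\to1$ normalizes $\kappa_n$. Choose $\eta_n\le1$ so small that each mollification changes the $W^{1,1}$ function by at most $2^{-n}$ in norm, and that
\begin{equation}\label{bad}
\int_{D_n}|\nabla r_n|\,1_{\{|\rho_n-r_n|>2/n\}}\,dx\le2^{-n}.
\end{equation}
Then $\rho_n\to\rho$, $\kappa_n\to\kappa$ and $\nabla\kappa_n\to\nabla\kappa$, both a.e.\ and in $L^1_{\loc}$. Also $\nabla\rho_n\to\nabla\rho$ a.e., and $\int_{D_r}\rho_n\,dx\le\mu_1(D_{r+1})+1$.

Let $\Phi_{1,n}$, $\Phi_{2,n}$ be the corresponding potentials and $\mu^n$ the Gibbs measure. The potentials are smooth, and quadratic outside a ball. So \eqref{gshs} and the equation with reversed Hamiltonian terms have unique strong solutions, with semigroups $p_t$ and $\hat p_t$. For test functions $f,g$, the functions $p_sf$ and $\hat p_sg$ are smooth with bounded derivatives. Integration by parts then shows that $\int p_sf\,\hat p_{t-s}g\,d\mu^n$ does not depend on $s$. Thus $\mu^n$ is invariant, and the stationary process reversed in time has semigroup $\hat p_t$. This gives equilibrium solutions $\PP^n$.

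Let $\tilde\PP^n$ be the probability measure proportional to $e^{-|X_0|^2}\PP^n$. Then $\tilde\PP^n\le C\PP^n$, and the initial distributions converge in total variation. By Lemma \ref{tight}, $X$ is tight under $(\tilde\PP^n)$.

\textbf{2. Uniform integrability.} Under $(\Phi_13)$ let $\delta=0$; otherwise let $\delta>0$ be arbitrary. The functions $1_{\{\rho_n>\delta\}}|\nabla\rho_n|$ are uniformly Lebesgue integrable on $D_R$. In the first case they converge in $L^1$. In the second case use \eqref{bad} and the bound, valid for large $n$,
\[
1_{\{\rho_n>\delta\}}|\nabla\rho_n|\le|\nabla\rho_n-\nabla r_n|+|\nabla r_n|1_{\{|\rho_n-r_n|>2/n\}}+|\nabla\rho|1_{\{\rho>\delta/2\}} .
\]
Since $\nabla\rho=0$ on $\{\rho=0\}$, the a.e.\ convergence gives
\begin{equation}\label{ui}
\lim_{K\to\infty}\limsup_{n\to\infty}\int_{D_R\cap\{\rho_n>\delta\}}|\nabla\Phi_{1,n}|\,1_{\{|\nabla\Phi_{1,n}|>K\}}\,\rho_n\,dx=0 .
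\end{equation}
The same holds for $\Phi_{2,n}$ and $\kappa_n$, with $\delta=0$.

\textbf{3. Tightness.} Fix $T$. We claim that $R$ and $\delta$ can be chosen so that
\[
A_n=\Big\{\sup_{t\le T}|X_t|\le R,\ \inf_{t\le T}\rho_n(X_t)>\delta\Big\}
\]
has $\tilde\PP^n$-probability as close to $1$ as we wish, uniformly in $n$. For $\delta=0$ this follows from step 1.

Assume $(\Phi_22)$. Then $\Phi_{2,n}\ge-C$. Moreover $\int|\nabla\Phi_{2,n}|^2\kappa_n\,dv\le C$, because Fisher information is subadditive and decreases under convolution. Let $H_n=\Phi_{1,n}+\Phi_{2,n}$ and $U=\nabla\Phi_{2,n}(V)$. By \eqref{BB} and the Stratonovich chain rule,
\[
\sqrt2\eps\big(H_n(Z_t)-H_n(Z_0)\big)=\int_0^tU\circ d(B-\hat B)=\int_0^tU\cdot dB-\int_0^tU\cdot\hat d\hat B .
\]
The It\^o corrections cancel because $B+\hat B$ has finite variation. On $\{\sup_{t\le T}|X_t|\le R\}$ we may replace $U$ by $1_{D_R}(X)U$. Doob's inequality then bounds the supremum of the right side over $[0,T]$ in $L^2(\PP^n)$, uniformly in $n$. Since $H_n(Z_0)$ is tight and $\Phi_{2,n}\ge-C$, the claim follows.

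Split $\nabla\Phi_{1,n}$ at level $K$. By \eqref{ui}, on $A_n$ the path $\int_0^\cdot\nabla\Phi_{1,n}(X_s)\,ds$ is a $K$-Lipschitz path plus a remainder whose supremum is small in mean. So it is tight. By the first line of \eqref{BB}, $V$ is tight as well.

\textbf{4. The limit.} Pass to a weakly convergent subsequence, and realize it as $Z^n\to Z$ a.s., locally uniformly. Let $\PP$ be the law of $Z$ multiplied by $e^{|X_0|^2}\int e^{-|x|^2}d\mu_1$. Let $G_n(Z^n)\to G(Z)$ in probability, with $G_n$ uniformly bounded. Then
\begin{equation}\label{lim}
\E^n[f(X_t)G_n]\to\E[f(X_t)G],\qquad f\in C_c(\R^d),\ t\ge0 .
\end{equation}
Indeed, this is clear with an extra factor $\chi_N(X_0)$, which is removed by Lemma \ref{tight}(i). In particular (S1) holds.

The laws of $Z^n_t$ and $Z_t$ are bounded by $C\mu^n$ and $C\mu$, and $\mu^n\to\mu$ in total variation on bounded sets. By Lusin's theorem, $k_n(Z_t^n)\to k(Z_t)$ in probability whenever $k_n\to k$ holds $\mu$-a.e. We apply this to both forces.

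The integrals in (S2), formed with $\Phi_{i,n}$ and $Z^n$, have bounded mean on $A_n\cap\{\sup_{t\le T}|V_t|\le R\}$. Hence they are tight, and Fatou's lemma shows that the limiting integral is a.s.\ finite. By \eqref{ui} and truncation, the time integrals of both forces converge in probability. This gives (S2), and convergence in probability of the processes \eqref{BB}. Finally (S3) passes to the limit by \eqref{lim}, with a factor $f(X_s)$ for $B$ and a factor $f(X_t)$ for $\hat B$.
\end{proof}

For square integrable forces, the backward condition is no restriction.

\begin{Prop}\label{unique}
Assume that $\sqrt\kappa$ and all $\sqrt{\rho\vee\delta}$, $\delta>0$, are in $H^1_{\loc}(\R^d)$. Let $\PP$ be an equilibrium solution and $h$ a probability density. Then $\PP_h$ is the law of every weak solution of \eqref{gshs} with initial distribution $h\mu$ such that
\begin{equation}\label{sq}
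\int_0^T\big(|\nabla\Phi_1(X_t)|^2+|\nabla\Phi_2(V_t)|^2\big)\,dt<\infty\quad\text{a.s., for all }T .
\end{equation}
In particular, $\PP$ is unique.
\end{Prop}
\begin{proof}
Apply Lemma \ref{chain} to $\Phi_1^+\wedge n$ and let $n\to\infty$. By (S2), $\Phi_1(X_t)$ is essentially bounded from above on $[0,T]$ for $\PP$-a.e.\ path. So \eqref{sq} holds under $\PP$ by \eqref{occ}.

For any weak solution, $X$ is a non-anticipating functional of $(X_0,V)$. Hence $V$ solves a path-dependent equation with additive nondegenerate noise, and by \eqref{sq} the drift is square integrable in time. Stop when the integral of its square reaches $k$. By Girsanov's theorem, the law of $X_0$ and the stopped $V$ is determined by the initial distribution, as in \cite[Proposition 5.3.10]{KS}. Let $k\to\infty$.
\end{proof}

Condition \eqref{sq} holds if $\sqrt\rho,\sqrt\kappa\in H^1_{\loc}$ and the one-dimensional distributions are bounded by $C\mu$. It also holds if the solution stays in an open set on which the forces are locally bounded.

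\section{Limit operator and limit process}\label{s4}

For $\theta\in C_c^\infty((0,\infty))$, the function $\theta(\rho)$ is bounded and lies in $W^{1,1}_{\loc}$. Let $\mathcal T$ be the linear span of the vector fields $\theta(\rho)\xi$ with $\xi\in C_c^\infty(\R^d,\R^d)$. It is dense in $L^2(\mu_1;\R^d)$. For $F\in\mathcal T$ put
\[
\dv_\rho F=\dv F-\nabla\Phi_1\cdot F\in L^1(\mu_1).
\]

\begin{D}\label{defW}
$\mathcal W$ is the space of all $u\in L^2(\mu_1)\cap L^\infty(\mu_1)$ for which there is a field $\nabla u\in L^2(\mu_1;\R^d)$ with
\begin{equation}\label{ibp}
\int u\,\dv_\rho F\,d\mu_1=-\int\nabla u\cdot F\,d\mu_1\qquad\text{for all }F\in\mathcal T .
\end{equation}
For $u,w\in\mathcal W$ put $\mathcal E(u,w)=\int\nabla u\cdot\nabla w\,d\mu_1$.
\end{D}

Since $\theta(s)\mapsto s\theta(s)$ is a bijection of $C_c^\infty((0,\infty))$, condition \eqref{ibp} says that for every $\theta$
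\begin{equation}\label{prod}
\theta(\rho)u\in W^{1,1}_{\loc},\qquad\nabla(\theta(\rho)u)=\theta(\rho)\nabla u+u\,\theta'(\rho)\nabla\rho .
\end{equation}
For continuous $\rho$, the space $\mathcal W$ thus consists of the bounded functions in the weighted Sobolev space of the open set $\{\Phi_1<\infty\}$. No boundary condition and no matching condition is imposed on the singular set. In this sense the form is \emph{maximal}.

\begin{Le}
The form $(\mathcal E,\mathcal W)$ is closable in $L^2(\mu_1)$. Its closure $(\mathcal E,D(\mathcal E))$ is a Dirichlet form, and $D(\mathcal E)\cap L^\infty(\mu_1)=\mathcal W$.
\end{Le}
\begin{proof}
$\mathcal W$ contains $C_c^\infty(\R^d)$, so it is dense. Let $\beta\in C^1(\R)$ with $\beta(0)=0$, and let $\theta_1=1$ near the support of $\theta$. Then $\theta(\rho)\beta(u)=\theta(\rho)\beta(\theta_1(\rho)u)$. By \eqref{prod} and the usual chain rule, $\beta(u)\in\mathcal W$ with $\nabla\beta(u)=\beta'(u)\nabla u$. So the form is Markovian.

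Suppose that $u_n\in\mathcal W$, $u_n\to u$ and $\nabla u_n\to J$ in $L^2(\mu_1)$, where $u$ is bounded. Take $\beta$ bounded, with bounded derivative, and equal to the identity on $[-\norm u_\infty-1,\norm u_\infty+1]$. Passing to the limit in \eqref{ibp} for $\beta(u_n)$ shows that $u\in\mathcal W$ and $\nabla u=J$. This proves the last assertion, and for $u=0$ it proves closability. The closure of a Markovian form is a Dirichlet form \cite[Theorem 3.1.1]{FOT}.
\end{proof}

Let $L_0$ be the generator of this form and $(T_t)_{t\ge0}$ its semigroup. Both depend on $\Phi_1$ only. The next lemma is where maximality is used. It replaces any assumption about a core.

\begin{Le}\label{dual}
Let $f\in\mathcal W$ and $g\in L^1(\mu_1)+L^2(\mu_1)$ satisfy
\begin{equation}\label{pair}
\mathcal E(f,u)=-\int gu\,d\mu_1\qquad\text{for all }u\in\mathcal W .
\end{equation}
Then there are $F_n\in\mathcal T$ with $F_n\to\nabla f$ in $L^2(\mu_1)$ and $\dv_\rho F_n\to g$ in $L^1(\mu_1)+L^2(\mu_1)$.
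\end{Le}
\begin{proof}
A continuous linear functional on $L^2\times(L^1+L^2)$ is a pair $(J,u)\in L^2\times(L^2\cap L^\infty)$. If it annihilates all $(F,\dv_\rho F)$ with $F\in\mathcal T$, then $u\in\mathcal W$ and $\nabla u=J$ by definition. By \eqref{pair} it then annihilates $(\nabla f,g)$. Apply the Hahn--Banach theorem.
\end{proof}

We call a finite measure $\QQ$ on $C([0,\infty),\R^d)$ \emph{associated with} $(T_t)$ if its one-dimensional distributions are absolutely continuous with respect to $\mu_1$ and
\begin{equation}\label{markov}
\E_\QQ[k(X_{s+t})\mid X_r,\ r\le s]=T_tk(X_s),\qquad k\in L^2(\mu_1)\cap L^\infty(\mu_1).
\end{equation}
Such a measure is determined by its initial distribution $\nu$, and we denote it by $\QQ_\nu$. Its existence is proved in Corollary \ref{limitprocess}.

\section{Convergence in law of weak solutions}\label{s5}

Let $\PP^\eps$, $\eps>0$, be arbitrary equilibrium solutions, and let $\norm\cdot_*$ be the norm of $L^1(\PP^\eps)+L^2(\PP^\eps)$.

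\begin{Prop}\label{ito}
Let $f$ and $g$ be as in Lemma \ref{dual}. For every $t\ge0$,
\[
\lim_{\eps\to0}\Big\lVert f(X_t)-f(X_0)-\int_0^tg(X_s)\,ds-\sqrt2\int_0^t\nabla f(X_s)\cdot dB_s\Big\rVert_*=0 .
\]
\end{Prop}
\begin{proof}
\textbf{1. The chain rule \eqref{cr} holds for $f$.} Let $\vartheta\in C_c^\infty(\R)$ equal $1$ near $0$. By \eqref{prod}, Lemma \ref{chain} applies to $\vartheta(\Phi_1/n)f$. The gradient of this function is
\[
\vartheta(\Phi_1/n)\nabla f+n^{-1}f\,\vartheta'(\Phi_1/n)\nabla\Phi_1 .
\]
Integrate against $dX$ and let $n\to\infty$. The first term converges by \eqref{occ}. The second contributes at most $Cn^{-1}\eps^{-1}\int_0^t|\nabla\Phi_1(X_s)||\nabla\Phi_2(V_s)|\,ds$, which tends to zero by (S2).

\textbf{2. Reduction to test fields.} For $F\in L^2(\mu_1;\R^d)$ and $k\in L^1(\mu_1)+L^2(\mu_1)$ put
\[
\mathcal R(F,k)=\int_0^tF(X_s)\cdot dX_s-\int_0^tk(X_s)\,ds-\sqrt2\int_0^tF(X_s)\cdot dB_s .
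\]
By step 1 we have to show $\norm{\mathcal R(\nabla f,g)}_*\to0$. Lemma \ref{kv} gives
\[
\norm{\mathcal R(F,k)}_*\le C\big(\norm F_{L^2}+\norm k_{L^1+L^2}\big)
\]
with $C$ independent of $\eps$. By Lemma \ref{dual} and linearity, it suffices to treat $\mathcal R=\mathcal R(F,\dv_\rho F)$ for $F=ae_i$. Here $e_i$ is a unit coordinate vector and $a=\theta(\rho)\xi$ with scalar $\xi\in C_c^\infty$.

\textbf{3. Test fields.} Put $g_j=\partial_ja-a\,\partial_j\Phi_1\in L^1(\mu_1)$, so that $\dv_\rho F=g_i$. Let $\varphi(v)=v_i\chi_N(v)$ and $q_j=\partial_j\varphi-\delta_{ij}$. The $q_j$ are bounded uniformly in $N$ and vanish on $D_N$. Hence $\norm{q_j}_{L^2(\mu_2)}\to0$ as $N\to\infty$.

By Lemma \ref{chain}, $a(X)$ has an absolutely continuous version. Omitting the arguments $X_s$ and $V_s$, It\^o's formula gives
\[
\eps\big[a\varphi\big]_0^t=\sum_j\int_0^t\big(\partial_ja\,\varphi\,\partial_j\Phi_2-a\,\partial_j\Phi_1\,\partial_j\varphi-\eps^{-1}a\,\partial_j^*\partial_j\varphi\big)ds+\sqrt2\sum_j\int_0^ta\,\partial_j\varphi\,dB^j .
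\]
Insert $\varphi\,\partial_j\Phi_2=\partial_j^*\varphi+\partial_j\varphi$ and then $\partial_j\varphi=\delta_{ij}+q_j$. The terms containing $\delta_{ij}$ add up to $-\mathcal R$. Therefore
\begin{align*}
\mathcal R={}&-\eps\big[a\varphi\big]_0^t+\sum_j\int_0^t\partial_ja\,\partial_j^*\varphi\,ds\\
&+\sum_j\Big(\int_0^tg_jq_j\,ds-\frac1\eps\int_0^ta\,\partial_j^*q_j\,ds+\sqrt2\int_0^taq_j\,dB^j\Big).
\end{align*}
By Lemma \ref{kv}, the second line has norm at most $C\sum_j\norm{q_j}_{L^2(\mu_2)}$, with $C$ independent of $\eps$ and $N$.

Now fix $N$. The first term is $O(\eps)$ in $L^2(\PP^\eps)$. For the second, write $\partial_ja=a'+a''$ with $a'\in L^2(\mu_1)$ and $\norm{a''}_{L^1(\mu_1)}$ arbitrarily small. The part with $a'$ is $O(\eps)$ by Lemma \ref{kv}. The part with $a''$ has $L^1(\PP^\eps)$-norm at most $t\norm{a''}_{L^1(\mu_1)}\norm{\partial_j^*\varphi}_{L^1(\mu_2)}$, where the last factor is finite by $(\Phi_21)$. So the first line tends to zero as $\eps\to0$. Finally let $N\to\infty$.
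\end{proof}

\begin{Prop}\label{bounded}
Let $\eps_n\to0$ and $0\le h_n\le M1_{\{|x|\le M\}}$. Then the laws of $X$ under $\PP^{\eps_n}_{h_n}$ are tight, and every limit point $\QQ$ is associated with $(T_t)$. For $f,g$ as in Lemma \ref{dual}, the process $f(X_t)-\int_0^tg(X_s)\,ds$ is a $\QQ$-martingale.
\end{Prop}
\begin{proof}
Tightness is Lemma \ref{tight}(ii). The one-dimensional distributions have bounded mass and are dominated by $M\mu_1$. The same is then true for $\QQ$.

Let $G$ be a bounded continuous function of $(X_r)_{r\le s}$. Then $h_n(Z_0)G$ is bounded in $L^2(\PP^{\eps_n})\cap L^\infty(\PP^{\eps_n})$ and orthogonal to $\int_s^t\nabla f(X_r)\cdot dB_r$. By Proposition \ref{ito},
\[
\E^{\eps_n}_{h_n}\Big[G\Big(f(X_t)-f(X_s)-\int_s^tg(X_r)\,dr\Big)\Big]\to0 .
\]
The bound on the distributions allows us to approximate $f$ and $g$ in $L^1+L^2$ by functions in $C_c(\R^d)$, uniformly in $n$. So the corresponding expectation under $\QQ$ vanishes. This is the martingale property.

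The rest is the standard resolvent argument \cite[Section 4.4]{EK}. For $k\in C_c(\R^d)$ and $\lambda>0$, take $f=(\lambda-L_0)^{-1}k\in\mathcal W$ and $g=\lambda f-k$. The martingale property yields
\[
\int_0^\infty e^{-\lambda t}\,\E_\QQ[G\,k(X_{s+t})]\,dt=\E_\QQ[G\,f(X_s)]=\int_0^\infty e^{-\lambda t}\,\E_\QQ[G\,T_tk(X_s)]\,dt .
\]
Both integrands are continuous in $t$, so they agree by uniqueness of Laplace transforms. This is \eqref{markov} for $k\in C_c(\R^d)$. The general case follows by approximation.
\end{proof}

\begin{Co}\label{limitprocess}
The measure $\QQ_\nu$ exists for every finite measure $\nu\ll\mu_1$, and it is additive in $\nu$. If $\nu\le M\mu_1$, all its one-dimensional distributions are bounded by $M\mu_1$. If $(\Phi_13)$ holds and $\nu$ is a probability measure, then $\QQ_\nu$ is a weak solution of \eqref{od}.
\end{Co}
\begin{proof}
Suppose first that $h=d\nu/d\mu_1$ is bounded with compact support. A Gaussian $\kappa$ satisfies $(\Phi_22)$, so equilibrium solutions exist for it. Proposition \ref{bounded} with $h_n(x,v)=h(x)$ then produces $\QQ_\nu$. A general $\nu$ is a countable sum of such measures. Additivity follows from uniqueness. The bound on the distributions holds because $T_t$ is symmetric and sub-Markovian.

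Assume $(\Phi_13)$. Let $f\in C_c^\infty(\R^d)$ and $g=\Delta f-\nabla\Phi_1\cdot\nabla f\in L^1(\mu_1)$. The fields $F_n=\vartheta(\Phi_1/n)\nabla f$ lie in $\mathcal T$. They satisfy $F_n\to\nabla f$ in $L^2(\mu_1)$ and $\dv_\rho F_n\to g$ in $L^1(\mu_1)$. So \eqref{ibp} gives \eqref{pair}. By Proposition \ref{bounded}, each summand of $\QQ_\nu$ solves the martingale problem for \eqref{od}. Hence $(X_t-X_0+\int_0^t\nabla\Phi_1(X_s)\,ds)/\sqrt2$ is a Brownian motion under each normalized summand \cite[Section 5.4]{KS}, and therefore under $\QQ_\nu$.
\end{proof}

\section{Convergence in total variation}\label{s6}

The laws of $X$ cannot converge in total variation, since $X$ has absolutely continuous paths. We consider instead $Y=X+\eps V$. With $b=-\nabla\Phi_1$, it satisfies
\[
dY_t=b(X_t)\,dt+\sqrt2\,dB_t .
\]

\begin{C}\mbox{}
\begin{itemize}
\item[$(\Phi_14)$] $\mu_1(\R^d)=1$ and $\sqrt\rho\in H^1(\R^d)$.
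\item[$(\Phi_15)$] $\sqrt\rho\in H^2(\R^d)$.
\item[$(\Phi_23)$] $m_4:=\int|v|^4\,d\mu_2<\infty$.
\end{itemize}
\end{C}

Note that $(\Phi_14)$ implies $(\Phi_13)$ and $b\in L^2(\mu_1)$. Fix $T>0$. From now on $\mathcal L_h^\eps(\cdot)$ denotes the law on $C([0,T],\R^d)$ under $\PP_h^\eps$, and $\QQ^T_\nu$ is the restriction of $\QQ_\nu$ to $[0,T]$. We use $\norm{P-Q}_{\TV}=\sup_A|P(A)-Q(A)|$.

\begin{T}\label{tv}
Assume $(\Phi_14)$. Let $h$ be a probability density with respect to $\mu$, and let $\nu$ be the position marginal of $h\mu$. Then
\[
\norm{\mathcal L^\eps_h(Y)-\QQ^T_\nu}_{\TV}\to0\qquad\text{as }\eps\to0 .
\]
Assume also $(\Phi_15)$, $(\Phi_23)$, $h\le M$, and that $h\rho$ is weakly differentiable in $x$ with $I_h:=\iint|v|\,|\nabla_x(h\rho)|\,\kappa\,dx\,dv<\infty$. Then
\[
\norm{\mathcal L^\eps_h(Y)-\QQ^T_\nu}_{\TV}\le\eps\Big(\tfrac12I_h+C_d\sqrt{MT(1+m_4)}\,\norm{\nabla^2\sqrt\rho}_{L^2}\Big),
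\]
where $C_d$ depends only on $d$.
\end{T}
\begin{proof}
\textbf{1. Comparison with a bounded drift.} We use the following entropy inequality \cite{Fo}, \cite[Proposition 1]{Le}. Let $dS_t=u_t\,dt+\sqrt2\,dB_t$ with adapted $u$ and $\E\int_0^T|u_t|^2dt<\infty$. Then the relative entropy of the law of $S$ with respect to the law of $S_0+\sqrt2B$ is at most $\frac14\E\int_0^T|u_t|^2dt$.

Let $\tilde b$ be bounded and measurable. Let $\tilde\QQ_\lambda$ be the law on $[0,T]$ of the solution of \eqref{od} with drift $\tilde b$ and initial distribution $\lambda$. Its logarithmic density with respect to the driftless law is $\frac12\int\tilde b(S)\cdot dS-\frac14\int|\tilde b(S)|^2dt$. Subtract the expectation of this quantity from the entropy bound and apply Pinsker's inequality. If $S_0$ has law $\lambda$, we get
\[
\norm{\operatorname{Law}(S)-\tilde\QQ_\lambda}_{\TV}^2\le\tfrac18\,\E\int_0^T|u_t-\tilde b(S_t)|^2\,dt .
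\]
Let $h\le M$, and let $\nu_\eps$ be the law of $Y_0$. We apply the last inequality to $Y$ and to $\QQ_\nu$, using the bounds $M\mu$ and $M\mu_1$ on their one-dimensional distributions. Since $\norm{\tilde\QQ_{\nu_\eps}-\tilde\QQ_\nu}_{\TV}\le\norm{\nu_\eps-\nu}_{\TV}$, this gives
\begin{equation}\label{key}
\norm{\mathcal L^\eps_h(Y)-\QQ^T_\nu}_{\TV}\le\norm{\nu_\eps-\nu}_{\TV}+\sqrt{\tfrac{MT}8}\Big(e(0)+\Big(\int e(\eps v)^2\,d\mu_2(v)\Big)^{1/2}\Big),
\end{equation}
where $e(y)=\norm{b-\tilde b(\cdot+y)}_{L^2(\mu_1)}$. Furthermore,
\[
\norm{\nu_\eps-\nu}_{\TV}\le\tfrac12\iint|(h\rho)(x-\eps v,v)-(h\rho)(x,v)|\,\kappa(v)\,dx\,dv .
\]
This tends to zero by continuity of translations in $L^1$, and it is at most $\eps I_h/2$ when $I_h$ is finite.

For the first assertion take $\tilde b\in C_c$ in \eqref{key}. Let $\eps\to0$, and then let $\tilde b\to b$ in $L^2(\mu_1)$. Unbounded $h$ are approximated in $L^1(\mu)$ by bounded densities.

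\textbf{2. The rate.} Put $\psi=\rho^{1/2}$, $\phi=\rho^{1/4}$ and $J=\norm{\nabla^2\psi}_{L^2}$. We need the inequality
\begin{equation}\label{LV}
\norm{\nabla\phi}_{L^4}^2\le C_dJ
\end{equation}
of Lions and Villani \cite{LV}, whose proof is short. For $0\le w\in C_c^\infty$ and $\eta>0$, integration by parts gives
\[
\int\frac{(\partial_iw)^4}{(w+\eta)^2}\,dx=3\int\frac{(\partial_iw)^2\,\partial_i^2w}{w+\eta}\,dx .
\]
By Cauchy--Schwarz the left side is at most $9\norm{\partial_i^2w}_{L^2}^2$. Let $w\to\psi$ in $H^2$ and then $\eta\to0$.

Choose $\tilde b=b\,1_{\{|b|\le1/\eps\}}$. We have $b\psi=2\nabla\psi$ and $b\phi=4\nabla\phi$. Hence
\[
e(0)\le\eps\norm{b\phi}_{L^4}^2=16\eps\norm{\nabla\phi}^2_{L^4}.
\]
Write $\psi_y=\psi(\cdot-y)$ and $\phi_y=\phi(\cdot-y)$. A change of variables gives
\[
e(y)=\norm{2\nabla\psi_y-\tilde b\psi_y}_{L^2}\le2\norm{\nabla\psi_y-\nabla\psi}_{L^2}+e(0)+\norm{\tilde b(\psi-\psi_y)}_{L^2}.
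\]
The first term is at most $2|y|J$. Since $|\psi-\psi_y|\le2\phi|\phi-\phi_y|+|\phi-\phi_y|^2$, the last term is at most
\[
2\norm{b\phi}_{L^4}\norm{\phi-\phi_y}_{L^4}+\eps^{-1}\norm{\phi-\phi_y}_{L^4}^2\le\big(8|y|+|y|^2/\eps\big)\norm{\nabla\phi}_{L^4}^2 .
\]
By \eqref{LV} we obtain $e(\eps v)\le C_d\,\eps J(1+|v|^2)$. Insert this into \eqref{key}.
\end{proof}

\section{Overdamped limit of generalized stochastic Hamiltonian systems}\label{s7}

We can now state the final results. Recall that equilibrium solutions exist if $(\Phi_13)$ or $(\Phi_22)$ holds.

\begin{T}\label{main}
Assume $(\Phi_11)$, $(\Phi_12)$ and $(\Phi_21)$. For $\eps>0$ let $\PP^\eps$ be any equilibrium solution of \eqref{gshs}, and let $h_\eps$ be a probability density with respect to $\mu$. Suppose that
\[
\lim_{M\to\infty}\sup_{\eps>0}\int_{\{h_\eps>M\}}h_\eps\,d\mu=0,
\]
and that the position marginals of $h_\eps\mu$ converge weakly to a probability measure $\nu$ as $\eps\to0$. Then $\nu\ll\mu_1$, and the laws of $X$ under $\PP^\eps_{h_\eps}$ converge weakly on $C([0,\infty),\R^d)$ to $\QQ_\nu$. Under $(\Phi_13)$, the limit is a weak solution of \eqref{od}.
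\end{T}
\begin{proof}
Let $\eps_n\to0$ and $\eta>0$. The position marginals are tight. So for large $M$ all the functions
\[
h_n=h_{\eps_n}1_{\{h_{\eps_n}\le M,\ |x|\le M\}}
\]
have integral at least $1-\eta$. By Proposition \ref{bounded}, along a subsequence the laws of $X$ under $\PP^{\eps_n}_{h_n}$ converge to some $\QQ_{\nu'}$. Here $\nu'\le\nu$, $\nu'\ll\mu_1$ and $\nu'(\R^d)\ge1-\eta$. As $\eta$ is arbitrary, $\nu\ll\mu_1$.

The positive measures $\PP^{\eps_n}_{h_{\eps_n}}-\PP^{\eps_n}_{h_n}$ and $\QQ_\nu-\QQ_{\nu'}$ have mass at most $\eta$. Thus, for bounded continuous $G$, along the subsequence
\[
\limsup_n\big|\E^{\eps_n}_{h_{\eps_n}}G(X)-\E_{\QQ_\nu}G\big|\le2\eta\norm G_\infty .
\]
Since $(\eps_n)$ and $\eta$ were arbitrary, the convergence follows. The last assertion is Corollary \ref{limitprocess}.
\end{proof}

\begin{Rem}\label{compare}
The hypotheses of \cite[Theorem 7.1]{GN} imply, after normalization, $(\Phi_14)$, $(\Phi_21)$ and $(\Phi_22)$. The solutions constructed there have densities in $L^2(\mu)$ and forces in $L^4(\mu)$. So they satisfy \eqref{sq} and coincide with $\PP^\eps_{h_\eps}$ by Proposition \ref{unique}. The operator $L_0$ is a self-adjoint extension of $\Delta-\nabla\Phi_1\cdot\nabla$ on $C_c^\infty(\{\Phi_1<\infty\})$, so under essential self-adjointness the limits coincide too.

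The arXiv version of that theorem asks for $\sup_\eps\norm{h_\eps}_{L^2(\mu)}<\infty$ together with $h_\eps\mu\to\nu\otimes\delta_0$. These two conditions are incompatible. We read the second as convergence of the position marginals, which is all that the argument there needs.

New admissible potentials include unconfined Lennard--Jones systems, attractive singularities such as $\Phi_1=a\log|x|+|x|^2$ with $0<a<d-1$, and kinetic energies which are singular or not even.
\end{Rem}

Let $\pi_T$ be the Prokhorov metric on probability measures on $C([0,T],\R^d)$ with the supremum norm. Put $\ell_\eps=\sqrt{\log(1/\eps)}$.

\begin{T}\label{rate}
Let $\mu_2$ be the standard Gaussian measure and assume $(\Phi_14)$. Let $h$ be a bounded probability density with position marginal $\nu$. For all sufficiently small $\eps$,
\[
\pi_T\big(\mathcal L^\eps_h(X),\QQ^T_\nu\big)\ge\tfrac18\,\eps\,\ell_\eps .
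\]
If also $(\Phi_15)$ holds and $I_h<\infty$ (for example $h=1$), then for all sufficiently small $\eps$,
\[
\pi_T\big(\mathcal L^\eps_h(X),\QQ^T_\nu\big)\le4\,\eps\,\ell_\eps .
\]
\end{T}
\begin{proof}
Let $\eps$ be small and $R=3\ell_\eps$. Let $\zeta(v)=\zeta_0(|v|-R)$, where $\zeta_0$ is a fixed smooth function increasing from $0$ to $1$ on $[0,1]$ and constant elsewhere. Apply It\^o's formula to $\zeta(V)$, stopped when $|V|\ge R+1$. With $M=\norm h_\infty$ and $\nabla\Phi_1\in L^1(\mu_1)$,
\begin{equation}\label{maxV}
\begin{aligned}
\PP^\eps_h\Big(\sup_{t\le T}|V_t|\ge R+1\Big)&\le M\int\big(\zeta+T|L^\eps\zeta|\big)\,d\mu\\
&\le C\eps^{-2}\int_{|v|\ge R}(1+|v|)\,d\mu_2\le C\eps^{-2}e^{-R^2/3}=C\eps .
\end{aligned}
\end{equation}
Hence $\pi_T(\mathcal L^\eps_h(X),\mathcal L^\eps_h(Y))\le\eps(3\ell_\eps+1)+C\eps$. Since $\pi_T$ is bounded by the total variation distance, Theorem \ref{tv} gives the upper bound.

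For the lower bound let $\tau=\eps^2/16$, and let $\omega(x)=\sup_{|t-s|\le\tau}|x_t-x_s|$ on $[0,T]$. By \eqref{maxV} and $dX=\eps^{-1}V\,dt$, we have $\omega(X)\le\eps\ell_\eps/4$ with $\PP^\eps_h$-probability tending to $1$.

By the entropy inequality in Section \ref{s6}, $\QQ^T_\nu$ is absolutely continuous with respect to the law of $X_0+\sqrt2B$. L\'evy's modulus of continuity \cite[Theorem 2.9.25]{KS} therefore shows that
\[
\omega(X)>\sqrt{2\tau\log(1/\tau)}\ge\eps\ell_\eps/2
\]
with $\QQ_\nu$-probability tending to $1$. As $\omega$ is $2$-Lipschitz, these two sets of paths are at distance at least $\eps\ell_\eps/8$. This proves the lower bound.
\end{proof}

Theorem \ref{rate} applies to
\[
\Phi_1(x)=\sum_i|x_i|^2+\sum_{i<j}\big(|x_i-x_j|^{-12}-|x_i-x_j|^{-6}\big)+c,
\]
because $\sqrt\rho$ is then a Schwartz function. The next two examples show that neither theorem extends in the obvious way.

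\begin{Ex}[The limit is not given by test functions]\label{bessel}
Let $d=1$ and $\rho=|x|^\alpha e^{-x^2}$ with $0<\alpha<1$. Then $(\Phi_13)$ holds. The function $u=1_{(0,\infty)}$ lies in $\mathcal W$ with $\nabla u=0$. So $T_tu=u$, and the limit process never crosses the origin. On the other hand $1/\rho$ is locally integrable, so the closure of $C_c^\infty(\R)$ in $D(\mathcal E)$ consists of continuous functions. It does not contain $u$, and neither does the closure of $C_c^\infty(\{\Phi_1<\infty\})$. The overdamped limit is associated with neither of these two forms.
\end{Ex}

\begin{Ex}[No polynomial rate under $(\Phi_14)$]\label{slow}
Let $d=1$, $T=1$ and $h=1$, let $\mu_2$ be the standard Gaussian measure, and let $\rho$ be the probability density proportional to
\[
(1+x^2)^{-2}s(x),\qquad s(x)=|\sin\pi x|+e^{-|x|}.
\]
We have $\rho'^2/\rho\le C(1+x^2)^{-2}(s+1/s)$ and $\int_k^{k+1}s^{-1}dx\le C(1+|k|)$. So $(\Phi_14)$ holds. We claim that, for small $\eps$,
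\[
\pi_1\big(\mathcal L_1^\eps(X),\QQ^1_{\mu_1}\big)\ge c\,\big(\log(1/\eps)\big)^{-5}.
\]

For an integer $k\ge1$ let $u=1_{(k,\infty)}$ and $A=\{X_0\le k<X_1\}$. Since $1-e^{-\lambda}\ge\lambda/(1+\lambda)$, the spectral theorem gives
\[
\QQ_{\mu_1}(A)=\int u\,(u-T_1u)\,d\mu_1\ge\inf_{w\in D(\mathcal E)}\big(\norm{u-w}^2_{L^2(\mu_1)}+\mathcal E(w,w)\big).
\]
If $|u-w|\ge\frac14$ throughout $[k-\frac12,k-\frac14]$ or throughout $[k+\frac14,k+\frac12]$, the first term is at least $ck^{-4}$. Otherwise $w$ varies by at least $\frac12$ on $[k-\frac12,k+\frac12]$. Cauchy--Schwarz then gives
\[
\mathcal E(w,w)\ge\frac14\Big(\int_{k-1/2}^{k+1/2}\rho^{-1}dx\Big)^{-1}\ge ck^{-5}.
\]
Thus $\QQ_{\mu_1}(A)\ge ck^{-5}$.

For smooth increasing $f$ we have $\E^\eps|f(X_1)-f(X_0)|\le\eps^{-1}\int f'd\mu_1\int|v|\,d\mu_2$. Letting $f$ approximate $u$ gives $\PP^\eps(A)\le C\rho(k)/\eps\le Ce^{-k}/\eps$. The $r$-neighbourhood of $A$ is contained in $A\cup\{|X_0-k|\le r\}\cup\{|X_1-k|\le r\}$, and $\rho$ is bounded. So every $r$ larger than the Prokhorov distance satisfies
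\[
ck^{-5}\le Ce^{-k}/\eps+Cr .
\]
The choice $k=\lceil2\log(1/\eps)\rceil$ proves the claim.
\end{Ex}

\begin{Rem}
Two questions remain open. When the forces are not locally square integrable, we do not know whether Theorem \ref{main} holds for weak solutions which satisfy only the forward half of (S3). We also do not know the weakest condition between $(\Phi_14)$ and $(\Phi_15)$ under which the upper bound of Theorem \ref{rate} holds.
\end{Rem}

\end{document}
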